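\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,array,float}
\usepackage[left=2.6cm,top=2cm,right=2.6cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}[1]{\mathbf{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\title{A computer-free proof of the Schellekens-type list for balanced
holomorphic vertex operator algebras of central charge $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ampagouni, Mason and Mertens used computer calculations to restrict the root
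system of a balanced holomorphic vertex operator algebra $V$ with $c=32$,
$V_1$ semisimple and $\dim V_1\geq56$. We give a proof of their theorem that
can be checked by hand. It also shows that $A_{1,1}^{12}A_{3,2}^4$, one of the
four root systems they left open, does not occur.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC (2020):} 17B69, 17B67, 11F22}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}

Let $V$ be a holomorphic vertex operator algebra (VOA), always assumed strongly
regular, whose Lie algebra $V_1\neq0$ is semisimple. Each simple component has
a dual Coxeter number $h_i^\vee$ and a positive integral level $k_i$ \cite{DM}.
The list of components and levels is the \emph{root system} of $V$. For central
charge $c=24$, Schellekens \cite{S} showed that
\begin{equation}\label{bal}
\frac{h_i^\vee}{k_i}=\frac{\dim V_1}{c}-1\qquad\text{for all }i
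\end{equation}
and determined the possible root systems; see also \cite{EMS}. For $c=32$
equation \eqref{bal} may fail. Following Ampagouni, Mason and Mertens
\cite{AMM}, we call $V$ \emph{balanced} when it holds. We prove their main
theorem in the following sharper form.

\begin{thm}\label{main}
Let $V$ be a balanced holomorphic VOA of central charge $32$ with $V_1$
semisimple. Then $\dim V_1>32$. If $\dim V_1\geq56$, the root system of $V$ is
one of
\begin{eqnarray*}
&&(a)\ A_{1,1}^{32},\ A_{2,1}^{16},\ A_{4,1}^8,\ A_{8,1}^4,\ A_{16,1}^2,\
D_{4,1}^8,\ D_{8,1}^4,\ D_{16,1}^2,\ D_{32,1},\ D_{16,1}E_{8,1}^2,\ E_{8,1}^4;\\
&&(b)\ B_{2,2}^8,\ B_{4,2}^4,\ B_{8,2}^2;\\
&&(c)\ C_{4,4}^2,\ D_{4,8}^2,\ F_{4,4}^2.
\end{eqnarray*}
\end{thm}

The list in \cite[Theorem 1]{AMM} has two more entries. One is $A_{1,4}^{16}$,
which has dimension $48$ and so lies outside the stated range. The other is
$A_{1,1}^{12}A_{3,2}^4$, which we exclude.

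\medskip
The only earlier proof known to us is that of \cite{AMM}. There, each of the
$325$ candidates of dimension at least $56$ is tested by machine, mostly by
solving a linear or integer program whose unknowns are the multiplicities of
affine modules in $V$. Our main point is that a few linear combinations of these
multiplicities are explicitly known and \emph{small}. For instance, a single
component $A_{2,3}$ forces the remaining components to act on a certain space of
dimension $61$. Few representations fit into so small a space, so whole families
of candidates can be excluded at once. Three families contain $264$ of the
candidates, and we never need to list their members. The proof is still a case
analysis, but its only numerical input is the four short tables of Appendix A.

\medskip
The general tools are due to others. The trace identities behind
Lemma \ref{count} come from the method of Venkov \cite{V} and Schellekens
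\cite{S,EMS}; for $c=32$ they appear in \cite[Section 5.2]{AMM}.
Proposition \ref{conf} uses character asymptotics in the manner of Kac and
Wakimoto \cite{KW}, and replaces the analysis of Virasoro vectors in
\cite{AMM}. Lemma \ref{glue} is standard simple current theory, and
Lemma \ref{var} is a case of an argument of Ocneanu (cf.\ \cite[Lemma 4.1]{G}).
The Galois symmetry and the parity rule it implies go back to \cite{CG,RTW}.
Lemma \ref{sign} is the signature obstruction of \cite{NRWZ}, and
Lemma \ref{weil} rests on the usual factorization of the Weil representation
over primes (cf.\ \cite{MS}). We include proofs of these Lemmas, and we assume
no result of \cite{AMM}.

\medskip
Section \ref{SBR} sets up the root systems and Section \ref{SVOA} derives the
constraints on $V$. The three large families are treated in Section \ref{SBig}
and the other $61$ candidates in Section \ref{SRest}.

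\section{Balanced root systems}\label{SBR}

\subsection{Notation}

From now on $V$ is as in Theorem \ref{main}. Put
$$\frakg=V_1=\bigoplus_i\frakg_i,\qquad d=\dim\frakg,\qquad
r=h_i^\vee/k_i,\qquad \kappa_i=k_i+h_i^\vee .$$
By \eqref{bal} we have $d=32(1+r)>32$, which is the first assertion of the
Theorem. We assume henceforth that $d\geq56$. Since $r$ determines the levels,
we often omit them.

\medskip
Long roots have norm $2$. The Weyl vector is $\rho$, and $P,Q,P^\vee,Q^\vee$ are
the weight, root, coweight and coroot lattices. The irreducible affine module
$L(\lambda)$ of highest weight $\lambda=(\lambda_i)$ has conformal weight
$$h_\lambda=\frac{r\,\gamma(\lambda)}{24(1+r)},\qquad\text{where}\qquad
\gamma(\lambda)=\sum_i\frac{12(\lambda_i,\lambda_i+2\rho_i)}{h_i^\vee}.$$
The number $\gamma$ is additive over components and independent of $r$, and
$$h_\lambda=2\iff\gamma(\lambda)=\Gamma:=48(1+1/r).$$
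We denote irreducible $\frakg_i$-modules by their dimensions. In expressions
such as $\R2^2\ot\R6$, all tensor factors belong to different components.
Table \ref{Tmod} lists the small modules and their values of $\gamma$. It is
obtained from Weyl's dimension formula and the definition of $\gamma$; compare
\cite{MP}.

\subsection{Enumeration}

\begin{lem}\label{enum}
If $r\notin\{1,2,3\}$, then $\frakg$ appears in Table \ref{Tlist}.
\end{lem}
\begin{proof}
Write $r=a/b$ in lowest terms. Then $b\mid32$, $a$ divides every $h_i^\vee$, and
\begin{equation}\label{knap}
\sum_i\dim\frakg_i=32+32a/b .
\end{equation}
Here $a\geq3$, because $d\geq56$ and $r\neq1,2$. The classical algebras with
dual Coxeter number $h$ are $\mathfrak{sl}_h$, $\mathfrak{so}_{h+2}$ and
$\mathfrak{sp}_{2h-2}$, of dimensions $h^2-1$, $\frac12(h+1)(h+2)$ and
$(h-1)(2h-1)$.

Suppose $a\geq13$ and $a\neq15,18,30$, so that all components are classical. If
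there are $n$ components, $n'$ of them of type $A$, then \eqref{knap} gives
$$n\leq\frac{64}{a+2},\qquad n'\leq\frac{32}{a-1},\qquad a\mid 2(32-n+2n').$$
Thus $-2\leq n-2n'\leq4$, and these seven values leave only
$a=14,16,17,20,22,31,33,62$. So $a$ occurs in Table \ref{Tdim}, which records the
dimensions available in \eqref{knap}. Solving \eqref{knap} with these
dimensions gives Table \ref{Tlist}. (For $a=4,5,7,8,10,11$ reduce modulo $3$; for
$a=6,9,12,18$ reduce modulo $7,5,13,19$ respectively.)
\end{proof}

\section{Holomorphic VOAs of central charge $32$}\label{SVOA}

\subsection{The decomposition of $V$}

By \cite{DM}, $V$ is an integrable $\widehat\frakg$-module, hence a direct sum of
modules $L(\lambda)$. Let $D=\bigoplus_i D_i$ with $D_i=P_i/\kappa_iQ_i^\vee$,
and equip $D$ with the quadratic form
$\mathsf q(\mu)=\sum_i(\mu_i,\mu_i)/2\kappa_i$ modulo $\ZZ$ and its bilinear form
$\mathsf b$. Write $e(x)=e^{2\pi ix}$. The characters $\chi_\lambda(\tau,z)$,
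with $z$ in the Cartan subalgebra, are linearly independent. Under
$\tau\mapsto-1/\tau$ they transform by the symmetric unitary matrix
\begin{equation}\label{KP}
S_{\lambda\mu}=i^{|\Phi^+|}|D|^{-1/2}\sum_w\det(w)\,
e\bigl(-\mathsf b(w(\lambda+\rho),\mu+\rho)\bigr),
\end{equation}
where $w$ runs over the Weyl group. Moreover $S_{0\lambda}>0$, and $S^2$ is the
duality $\lambda\mapsto\lambda^*$ \cite[Chapter 13]{Kac}. The character
$Z_V(\tau,z)$ transforms as a Jacobi form of weight $0$ and the same index,
with the multiplier of $\eta^{-32}$ \cite{Z,Mi,KM}.

\begin{prop}\label{conf}
We have $V=\bigoplus m_\lambda L(\lambda)$ as graded modules, with finite
multiplicities satisfying $m_0=1$, $Sm=m$, $m_{\lambda^*}=m_\lambda$ and
\begin{equation}\label{gap}
\lambda\neq0,\ m_\lambda>0\quad\Longrightarrow\quad h_\lambda\in\{2,3,4,\dots\}.
\end{equation}
\end{prop}
\begin{proof}
The Sugawara vector has central charge $d/(1+r)=32$. Therefore
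$\chi_\lambda(it,0)/Z_V(it,0)\to S_{0\lambda}>0$ as $t\to0^+$. A shift of grading
does not affect this limit, so $\sum m_\lambda S_{0\lambda}\leq1$ and every
$m_\lambda$ is finite. In particular the commutant of $\widehat\frakg$ in $V$ is
finite-dimensional. It is stable under $L(-1)$, which is injective on $V_n$ for
$n>0$, so it equals $V_0$. Hence the Sugawara vector is the Virasoro vector of
$V$, and $Z_V=\sum m_\lambda\chi_\lambda$. This gives $Sm=m$, and so $S^2m=m$.
Finally \eqref{gap} holds because $V_0\oplus V_1\subseteq L(0)$.
\end{proof}

We say that $\lambda$ \emph{occurs} if $m_\lambda>0$. Since $(Sm)_0=1$, the
numbers $\pi(\lambda)=S_{0\lambda}m_\lambda$ form a probability distribution.

\subsection{Simple currents}

Each class in $\cJ=P^\vee/Q^\vee$ has a representative $x$ whose components are
zero or minuscule. The \emph{simple current} $J_x=(k_ix_i)$ has conformal weight
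$\frac12\sum k_i(x_i,x_i)$ and satisfies
$S_{J_x,\lambda}=e(-(x,\lambda))S_{0\lambda}$ \cite{KW}. Let
$\cG=\{x\in\cJ: J_x\text{ occurs}\}$. A subscript $p$ denotes the $p$-part of a
group.

\begin{lem}\label{glue}
(a) $\cG$ is a subgroup of $\cJ$, and $m_{J_x}=1$ for $x\in\cG$.\\
(b) Suppose that $\frakg$ has no component $G_2$, and that $p$ is an odd prime
dividing no $\kappa_i$. Then $\cG_p$ is self-dual in $\cJ_p$ for the form
$\sum k_i(x_i,y_i)$. In particular $|\cG_p|^2=|\cJ_p|$.
\end{lem}
\begin{proof}
The integer $m_{J_x}$ is the $\pi$-mean of $e(-(x,\lambda))$. It is therefore $1$
if $(x,\lambda)\in\ZZ$ for all occurring $\lambda$, and $0$ otherwise. This
proves (a). By Fourier inversion, the classes of the occurring weights in $P/Q$
form exactly the annihilator $\mathcal C$ of $\cG$. Thus
$|\cG_p||\mathcal C_p|=|\cJ_p|$.

Only components of type $A$ or $E_6$ with $p\mid h_i^\vee$ contribute to
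$\cJ_p$, and for these $p\nmid k_i\kappa_i$. So $\frac12\sum k_i(x_i,x_i)$ and
$\sum(\lambda_i,\lambda_i)/2\kappa_i$, taken modulo $p$-integral rationals, are
nondegenerate quadratic forms on $\cJ_p$ and $(P/Q)_p$. By \eqref{gap} they
vanish on $\cG_p$ and $\mathcal C_p$. Both groups therefore have order at most
$|\cJ_p|^{1/2}$, and equality follows.
\end{proof}

\begin{lem}\label{var}
If $\lambda$ occurs but no nonzero summand of the fusion product
$\lambda\times\lambda^*$ does, then $\lambda$ has quantum dimension $1$.
\end{lem}
\begin{proof}
The function $\xi(\mu)=S_{\lambda\mu}/S_{0\mu}$ has $\pi$-mean $m_\lambda\geq1$.
By the Verlinde formula, $|\xi|^2$ has mean
$\sum_\nu N_{\lambda\lambda^*}^\nu m_\nu=1$. So $\xi=1$ on the support of $\pi$,
which contains $0$.
\end{proof}

\subsection{Galois symmetry}

\begin{lem}\label{sign}
All Galois conjugates of
$\displaystyle S_{00}=\prod_i|D_i|^{-1/2}\prod_{\alpha\in\Phi_i^+}
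2\sin\frac{\pi(\rho,\alpha)}{\kappa_i}$ are positive.
\end{lem}
\begin{proof}
For each automorphism $\sigma$ there are a weight $\mu$ and a sign $\epsilon$
such that $\sigma(S_{0\lambda})=\epsilon S_{\mu\lambda}$ for all $\lambda$
\cite{CG}. Applying $\sigma$ to $(Sm)_0=1$ gives $\epsilon m_\mu=1$. Hence
$\epsilon=1$ and $\sigma(S_{00})=S_{\mu0}>0$.
\end{proof}

Define $F:D\to\ZZ$ by $F(w(\lambda+\rho))=\det(w)m_\lambda$, and $F=0$
elsewhere. Write $D=E\oplus E'$, where $E$ is the $3$-part, and let $\rho'$ be
the component of $\rho$ in $E'$. Put $f(x)=F(x+\rho')$ for $x\in E$.

\begin{lem}\label{weil}
The function $f$ is an eigenfunction of the Fourier transform on $E$. In
particular it is even or odd.
\end{lem}
\begin{proof}
By \eqref{KP} and $Sm=m$, $F$ is an eigenfunction of the Fourier transform on
$D$. By \eqref{gap}, $\mathsf q(x+x')$ is constant on its support, and hence so is
its $3$-part $\mathsf q(x)$. Let $\cF$ be the Fourier transform in the variable
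$x\in E$ alone, and let $T$ be multiplication by $e(\mathsf q(x))$. As $T$
commutes with the transform in $x'$, $F$ is an eigenfunction of both $T$ and
$\cF^{-1}T\cF$. Completing the square shows that $T(\cF^{-1}T\cF)T$ has kernel
$e(\mathsf b(x,y))$, up to a nonzero constant. So $F$ is an eigenfunction of
$\cF$, and we restrict to $x'=\rho'$. The last assertion follows on applying
$\cF$ twice.
\end{proof}

\subsection{Four small numbers}

Let $W$ be the $\frakg$-module formed by the top spaces of those summands of $V$
that have $h_\lambda=2$. It is self-dual. If $X$ is an irreducible module for a
chosen set of components, then $M(X)=\operatorname{Hom}(X,W)$ is a module for
the \emph{other} components. Each of its irreducible summands has
$$\gamma=\Gamma-\gamma(X).$$
We write $n(X)=\dim M(X)=n(X^*)$.

\medskip
Take mutually orthogonal long roots $\alpha_j$ and put
$z=\sum x_j\alpha_j^\vee$. Then $\tr_We^z$ is a polynomial in the variables
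$u_j=e^{x_j}-2+e^{-x_j}$, whose coefficients we denote by square brackets. Note
that the $\mathfrak{sl}_2$-modules $\R2,\R3,\R4$ have characters $u+2$,
$u^2+4u+3$ and $u^3+\cdots$.

\begin{lem}\label{count}
(a) For roots in two different components of level $1$,
$[u_1u_2]=4(30-r)(18+r)$.\\
(b) For roots in three different components of level $1$,
$[u_1u_2u_3]=8(30-r)$.\\
(c) For two roots of level $2$, $[u_1^2u_2]=4(30-r)(s+3)-64s$, where $4s$ is the
number of roots orthogonal to neither.\\
(d) For a root of level $3$, $[u_1^3]=124-2r$.\\
Moreover, if $r=1$ then $\dim W=153232$.
\end{lem}
\begin{proof}
Put $N=2\sum k_jx_j^2$ and $p_l=\tr_\frakg z^l$, so that $p_2=2rN$. By the
transformation laws of $Z_V$ and of the Eisenstein series $E_2$, the part of
degree $l$ in $z$ of
$$e^{-NE_2/24}\,\eta^{32}\,\tr_V e^{z(0)}q^{L(0)-4/3}$$
is a modular form of level $1$ and weight $16+l$. For a form $\sum a_nq^n$ of
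weight $16,18,20,22$, the coefficient $a_2$ equals, respectively,
$$216a_1+146880a_0,\quad -528a_1-86184a_0,\quad 456a_1+39600a_0,\quad
-288a_1-14904a_0 .$$
This yields $\dim V_2=248d+139504$ and
\begin{align*}
\tr_{V_2}z^2&=-496p_2+(60d+16440)N,\\
\tr_{V_2}z^4&=488p_4-504p_2N+(36d+5328)N^2,\\
\tr_{V_2}z^6&=-256p_6+900p_4N-540p_2N^2+(30d+2640)N^3.
\end{align*}
Now $V_2=W\oplus L(0)_2$, and $L(0)_2$ is $\frakg\oplus\operatorname{Sym}^2\frakg$
with one null module removed for each component of level $1$. A null module
involves only that component, so it affects none of the assertions. Subtracting
$\frakg\oplus\operatorname{Sym}^2\frakg$ leaves dimension $153232$ when $r=1$,
and in general leaves the traces
\begin{align*}
t_2&=(18360+858r-64r^2)N,\\
t_4&=(447-32r)p_4+12(30-r)(18+r)N^2,\\
t_6&=-(321+32r)p_6+30(30-r)(p_4N+4N^3).
\end{align*}
Exactly $4h^\vee-8$ roots have inner product $\pm1$ with a given long root.
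Hence, taking $s=0$ except in (c),
$$p_4=\sum(4rk_j+24)x_j^4+24sx_1^2x_2^2,\qquad
p_6=\sum(4rk_j+120)x_j^6+60sx_1^2x_2^2(x_1^2+x_2^2).$$
The Lemma follows on substituting
$x_j^2=u_j-\frac1{12}u_j^2+\frac1{90}u_j^3-\cdots$ into
$\frac{t_2}{2}+\frac{t_4}{24}+\frac{t_6}{720}$.
\end{proof}

\section{The three large families}\label{SBig}

Lists of modules with given $\gamma$ and bounded dimension are read off from
Table \ref{Tmod}, up to duals of the individual factors.

\subsection{The case $r=1$}

Here $d=64$, $\Gamma=96$ and $k_i=h_i^\vee$.

\begin{prop}\label{r1}
The case $r=1$ does not occur.
\end{prop}
\begin{proof}
We concentrate on the components of dimension prime to $3$. There is at least
one, and the possible types are $A_2,B_2,G_2,D_4,A_5,F_4,B_5,C_5$. These are
also the only types with $3\mid|D_i|$.

\step1 There is no component $A_2$.\\
Otherwise Lemma \ref{count}(d) gives
$$n(\R{10})+n(\R{15})=61,$$
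and the summands of these two spaces have $\gamma=48$ and $\gamma=160/3$. A
factor with $5$, $7$ or $8$ in the denominator of $\gamma$ would need a second
factor of the same kind. Both would have dimension between $5$ and $12$ and
$\gamma<18$, with room for at most a further factor $\R2$, and then $\gamma<48$.
So the possible summands of $M(\R{15})$ are $\R6^2$ and $\R3\ot\R{15}$, and
those of $M(\R{10})$ are
$$\R3^2,\quad \R{10},\quad \R3\ot\R8,\quad \R3\ot\R{10},\quad \R{35},\quad
\R2\ot\R3\ot\R6,\quad \R3\ot\R{14},\quad \R3\ot\R{15},\quad \R{45},\quad
\R3^2\ot\R6 .$$
The first, a module for $A_1^2$, is excluded by Lemma \ref{glue}(a): the square
of the simple current $\R{10}\ot\R3^2$ has conformal weight $1$. The only odd
dimensions left are $35$ and $45$. But neither $26$ nor $16$ is a sum of numbers
from $10,24,30,\dots$.

\step2 $\frakg$ is none of $A_1^3B_5$, $A_1^3C_5$, $A_1^3B_2^2A_5$, $G_2A_3A_5$,
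$G_2B_2^5$.\\
Since $5\nmid\dim W$, some summand $\lambda$ of $W$ has dimension prime to $5$.
The Dynkin index
$\dim(\lambda_i)(\lambda_i,\lambda_i+2\rho_i)/\dim\frakg_i$ is an integer. Hence
$\gamma(\lambda_i)\equiv0\pmod5$ for the components $B_2,A_3,A_5,B_5,C_5$, whose
dimensions are divisible by $5$. But no integrable module for $A_{1,2}^3$ or
$G_{2,4}$ has $\gamma\equiv96\pmod5$.

\step3 $\frakg$ is neither $A_1^4F_4$ nor $A_1^5G_2A_5$.\\
Lemma \ref{count}(c) for two components $A_1$ gives
$n(\R3\ot\R2)+4n(\R3^2)=348$. A summand of the first space has $\gamma=63$, so it
is $\R2^2\ot\R{56}$ or $\R2^2\ot\R3\ot\R{20}$. Hence
$n(\R3^2)\in\{87,31,27\}$. A summand of the second has $\gamma=48$, so it is
$\R3^2$, $\R3\ot\R{14}$ or $\R{77}$. Here $\R3^2$ appears at most once, because
the product of two of the resulting simple currents would have conformal weight
$1$. None of $87,31,27$ can be obtained in this way.

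\step4 Conclusion.\\
In the absence of $A_2$, Steps 2 and 3 cover all ways of reaching $d=64$ with a
component $A_5,F_4,B_5$ or $C_5$, or with six components of types $B_2,G_2$. So
only the types $B_2,G_2,D_4$ contribute to the group $E$ of Lemma \ref{weil}.
There is at most one $D_4$. The number of components $B_2,G_2$ is at most five,
and at most three if $D_4$ is present.

The following vectors form an orthogonal $\FF_3$-basis of $E$, where $\varpi$ is
the highest short root of $G_2$:
$$\begin{array}{lll}
B_2: & 2\beta,\ \ \beta=e_1+e_2; & v=2(e_1-e_2);\\
G_2: & & v=-8\varpi;\\
D_4: & 4\beta,\ \ \beta=e_1+e_3; & v=4(e_1-e_3),\ 4(e_2+e_4),\ 4(e_2-e_4).
\end{array}$$
The reflection in $\beta$ fixes $\rho'$, so $f$ is odd in each
$\beta$-coordinate. Thus $f$ is determined by the values of $F$ at the points
$\rho+\sum t_vv$. We encode such a point by writing $+$, $-$, $\circ$ at $v$ for
$t_v=0,1,-1$. Its pairing with $v$ is then $\mathsf b(\rho,v)\neq0$,
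$-\mathsf b(\rho,v)$, $0$ respectively. Reflecting the point into the
fundamental alcove expresses the value of $F$ as $\pm m_\lambda$. The
contributions of each component to the sign and to $h_\lambda$ are as follows;
by triality the order of the symbols for $D_4$ is immaterial.
{\small
$$\begin{array}{c|ccc}
B_2&+&-&\circ\\\hline \text{sign}&+&-&+\\ h&0&1&1/3\end{array}
\qquad\qquad
\begin{array}{c|ccc}
G_2&+&-&\circ\\\hline \text{sign}&+&-&+\\ h&0&1&4/3\end{array}$$
$$\begin{array}{c|cccccccccc}
D_4&{+}{+}{+}&{+}{+}{-}&{+}{-}{-}&{-}{-}{-}&{\circ}{+}{+}&{\circ}{+}{-}&
{\circ}{-}{-}&{\circ}{\circ}{+}&{\circ}{\circ}{-}&{\circ}{\circ}{\circ}\\\hline
\text{sign}&+&-&+&-&-&-&-&-&-&+\\
h&0&2&3&1&2/3&8/3&5/3&4/3&7/3&2\end{array}$$}

Since $f$ is even or odd, interchanging $+$ and $-$ everywhere multiplies $f$ by
a fixed sign. If $D_4$ is the only component contributing to $E$, this makes
${-}{-}{-}$ occur, contrary to \eqref{gap}. So $B_2$ or $G_2$ is present.

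The interchange reverses the tabulated sign of a component exactly when that
component contains no $\circ$. As $m\geq0$, at any point of the support of $f$
an even number of components contain a $\circ$. Let such a point have $y$ symbols
$\circ$ in the components $B_2,G_2$ and $y'$ in $D_4$. Then $y$ is odd if and only
if $y'>0$, while $y\equiv y'\pmod3$ because $h_\lambda\in\ZZ$. With the above
bounds on the number of components, this forces $y=y'$. In other words
$(y-y')f=0$.

The Fourier transform turns multiplication by the indicator function of
$v^\perp$ into averaging over translates by multiples of $v$. So
Lemma \ref{weil} gives
\begin{equation}\label{avg}
\sum_v\pm\bigl(F(\mu)+F(\mu+v)+F(\mu-v)\bigr)=0\qquad(\mu\in\rho+E),
\end{equation}
with the minus signs at $D_4$. Take $\mu=\rho-v_0$, where $v_0$ belongs to a
component $B_2$ if there is one. If there is none, then $64\equiv1\pmod3$ shows
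that the components contributing to $E$ are $G_2^2$, and we take $v_0$ in one of
them. One term of \eqref{avg} is $F(\rho)=1$. By the tables, every other term has
$h_\lambda=1$ or $h_\lambda\notin\ZZ$, and so vanishes. This contradiction proves
the Proposition.
\end{proof}

\subsection{The case $r=2$}

Here $d=96$, $\Gamma=72$, and the possible components are
$$A_{1,1},\ G_{2,2},\ A_{3,2},\ C_{3,2},\ D_{4,3},\ A_{5,3},\ C_{5,3},\
D_{5,4},\ A_{7,4},\ D_{6,5},\ E_{6,6}.$$

\begin{prop}\label{r2}
If $r=2$, then $\frakg$ is $A_1^{32}$, $A_1^2A_5C_5$ or $A_1^2G_2C_3C_5$.
\end{prop}
\begin{proof}
Let $n$ be the number of components $A_1$.

\step1 $\frakg\neq A_1^2D_5^2$.\\
Otherwise $n(\R2^2)=2240$ by Lemma \ref{count}(a), with $\gamma=54$. Spinorial
modules of $D_5$ have $\gamma\equiv7/8\pmod1$, so they do not contribute. In a
summand with two nontrivial factors, the smaller would be $\R{10}$ or $\R{45}$.
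The other would be $\R{320}$ or $\R{54}$ respectively, and the product is too
large. A single factor has $\lambda+\rho$ of norm $66$, so $\lambda+\rho$ is
$(6,5,2,1,0)$ or $(6,4,3,2,\pm1)$ and the dimension is $770$ or $1050$. But
$2240$ is not a sum of these numbers.

\medskip
Now at most one component is of type $D_5,A_7,D_6$ or $E_6$. There are at most
two of type $A_5$, and none if $E_6$ is present. The non-integral values of
$\gamma$ for $A_5$ are all $\equiv2/3\pmod1$. It follows that every factor of an
occurring module has $4\gamma\in\ZZ$.

\step2 If $n\geq3$ then $n=32$.\\
For any three components $A_1$, the self-dual module $M=M(\R2^3)$ has dimension
$224$ by Lemma \ref{count}(b). Its summands have $\gamma=45$. The candidates of
dimension less than $140$ are
$$\R2^5,\qquad \R2\ot\R{20}',\qquad \R2^2\ot\R{10},\qquad \R{56},\qquad
\R2^3\ot\R{14},$$
where $\R{20}'$ and $\R{10}$ belong to $A_3$, $\R{56}$ to $A_5$, and $\R{14}$ to
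$C_3$. The larger ones are
\begin{gather*}
\R2\ot\R{70},\quad \R{10}\ot\R{14},\quad \R2^2\ot\R6\ot\R7,\quad
\R2\ot\R7\ot\R{14},\\
\R{14}'\ot\R{14}',\quad \R2\ot\R7\ot\R{15},\quad \R6^3,\quad \R4^2\ot\R{14}'.
\end{gather*}
The first four small candidates are simple currents, so Lemma \ref{glue}(a) and
\eqref{gap} apply to them. The third is excluded because its square $\R{20}'$ has
conformal weight $1$. The second appears at most once for each $A_3$. The fourth
appears together with its dual, and for at most one $A_5$, since
$\R{56}\ot\R{56}$ has conformal weight $5/2$. The fifth is excluded by
Lemma \ref{var}, because $\R{14}$ has quantum dimension $2+\sqrt3$ and all
modules of $C_{3,2}$ have conformal weight less than $2$.

The small summands thus contribute $32x+40y+112z$ to $\dim M$, where $z\leq1$ and
$y$ is at most the number of components $A_3$. The last large candidate has
dimension $224$ but is not self-dual. The others would leave a remainder $84$,
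$56$, $28$, $14$ or $8$, none of which has this form. Therefore
$$(x,y,z)=(7,0,0),\quad(2,4,0)\quad\text{or}\quad(1,2,1).$$
The last requires a subalgebra $A_1^8A_3^2A_5$, leaving dimension $7$ for the
other components, which is impossible.

Call a set of eight components $A_1$ an \emph{octad} if the corresponding module
$\R2^8$ occurs. Two octads share at most four points, by Lemma \ref{glue}(a) and
\eqref{gap}. We have shown that every triple lies in $x\geq2$ octads, so
$n\geq12$. If some triple has $y=4$, then $\frakg=A_1^{12}A_3^4$. In that case
the complements of the octads are pairwise disjoint, so there are at most three
octads. They cover at most $168$ of the $220$ triples, a contradiction.

So every triple lies in exactly $7$ octads. Then each pair lies in $7(n-2)/6$
octads, and there are $n(n-1)(n-2)/48$ octads in all. These numbers are integers,
so $n=26$ or $32$. If $n=26$, the other components would have total dimension
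$18$, which is impossible.

\step3 If $n\leq2$ there is no component $A_3$.\\
Otherwise Lemma \ref{count}(c) with $s=2$ gives $n(\R{20})+2n(\R{20}')=216$. The
summands of $M(\R{20})$ have $\gamma=171/4$ and so are among
$$\R2\ot\R4\ot\R{14}',\qquad \R2\ot\R4^3,\qquad \R2^2\ot\R4\ot\R{10},\qquad
\R{20}\ot\R{10}.$$
At most one of these fits, so $n(\R{20}')\in\{108,52,44,28,8\}$. The summands of
$M(\R{20}')$ have $\gamma=36$ and, as $n\leq2$, are among
$$\R{20}',\quad \R2\ot\R{10},\quad \R2^2\ot\R{14},\quad \R{70},\quad
\R2\ot\R6\ot\R7,\quad \R7\ot\R{14},\quad \R7\ot\R{15}.$$
None of the five values is a sum of numbers from $20,56,70,84,98,105$.

\medskip
Finally, suppose that $n\leq2$ and that there is no $A_3$. Reducing
$\sum\dim\frakg_i=96$ modulo $7$ leaves only $A_1^2D_5^2$, $A_1^2A_5C_5$ and
$A_1^2G_2C_3C_5$. The first was excluded in Step 1.
\end{proof}

\subsection{The case $r=3$}

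Here $d=128$ and $\Gamma=64$. The possible components are $A_{2,1}$, $B_{2,1}$,
$D_{4,2}$, $A_{5,2}$, $C_{5,2}$, $E_{6,4}$, and $F_4,B_5,A_8$ at level $3$.

\begin{prop}\label{r3}
If $r=3$, then $\frakg$ is $A_2^{16}$ or $B_2^{10}D_4$.
\end{prop}
\begin{proof}
Suppose that some component has level $3$, and let $\theta$ be its highest root.
Lemma \ref{count}(d) says that
$$\sum_{(\lambda,\theta)=3}t(\lambda)\,n(\lambda)=118,$$
where $t(\lambda)$ is the dimension of the top eigenspace of $\theta^\vee$. This
eigenspace is an irreducible module for the subsystem $\theta^\perp$, which is
$C_3$, $A_1B_3$ or $A_6$. The pairs $(t,64-\gamma(\lambda))$ are
\begin{align*}
F_4:\ &(6,\tfrac{64}3),\ (14,16),\ (56,8),\ (64,12);\\
B_5:\ &(2,24),\ (4,16),\ (8,19),\ (14,16),\ (24,\tfrac{41}3),\
(42,\tfrac{32}3),\ (48,\tfrac{29}3),\\
&(70,8),\ (112,3),\ (112,-1);\\
A_8:\ &(2,\tfrac{64}3),\ (14,16),\ (42,\tfrac{32}3),\ (56,\tfrac{16}3),\
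(70,\tfrac{16}3).
\end{align*}
For $A_8$ we have combined each weight with its dual. We have also omitted the
pairs with $t>118$, and those for which $\gamma$ has denominator $27$, since no
other component can cancel it. In terms of fundamental weights, the five that
remain are $3\varpi_1$, $\varpi_2+2\varpi_8$, $\varpi_1+\varpi_3+\varpi_8$,
$2\varpi_2+\varpi_8$ and $2\varpi_1+\varpi_4$.

No second entry is $0$. So every summand of $M(\lambda)$ has dimension at least
$3$, and only $t\leq39$ matters. There is no module with $\gamma=19$ or $41/3$.
For $\gamma=64/3$ there is only $\R3^2$. For $\gamma=16$ there is only $\R5$,
apart from the module $\R{26}$ of $F_4$. Hence $118=54x+70y$ for $F_4$ and
$118=18x+70y$ for $A_8$, and both are impossible. With $F_4$ excluded, the modules
with $\gamma=24$ and dimension at most $59$ are $\R{28}$, $\R4\ot\R8$,
$\R3\ot\R{11}$, $\R{35}$ and $\R{55}$. So for $B_5$ the number $118$ would be a sum
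of numbers from $20,56,64,66,70,110$, and it is not.

\medskip
Thus no component has level $3$, and Lemma \ref{glue}(b) applies with $p=3$. The
group $\cG_3$ is a self-dual ternary code with one coordinate for each $A_2$,
$A_5$ and $E_6$. If $E_6$ is present, the length is even only for
$A_2^5B_2E_6$. If not, the form is the standard one, so the length is divisible
by $4$. This leaves
$$A_2^{16},\qquad B_2^{10}D_4,\qquad A_2^5B_2E_6,\qquad A_2^4B_2^4D_4^2,\qquad
A_2^6A_5^2B_2 .$$
Any set of more than half the coordinates of a self-dual code supports a nonzero
word. In the last three cases we obtain a word supported on at most five
components $A_{2,1}$. Its conformal weight is at most $5/3$, contrary to
\eqref{gap}.
\end{proof}

\section{The remaining root systems}\label{SRest}

We must still exclude the root systems marked G, S or C in Table \ref{Tlist},
and the three marked S in its caption, which are left over from
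Section \ref{SBig}.

\subsection{The glue test (G)}

Apply Lemma \ref{glue}(b), with $p$ the odd prime dividing the numerator of $r$.
For $r=3/4$ and $r=3/2$ we would obtain a self-dual ternary code, for the
standard form, of length not divisible by $4$. In the other cases $|\cJ_p|$ is
not a square, with five exceptions.

For $A_4^2C_4^4$, $A_4^2B_3^2C_4D_6$ and $A_4^3A_9B_3$, the code $\cG_5$ has a
nonzero word supported on at most three components $A_{4,1}$. Its conformal
weight is at most $9/5$. For the two systems with $r=9$, the subgroup of order
$3$ in $\cJ_3=\ZZ/9$ contains a simple current of conformal weight $1$. Both
contradict \eqref{gap}.

\subsection{The sign test (S)}

Here we use Lemma \ref{sign}. The contribution of a component to $S_{00}^{-2}$ is
$|P_i/Q_i|$ for types $ADE$ at level $1$. It is $4$ for $B_{\ell,1}$, $12$ for
$C_{4,1}$, and $4n$ for $\mathfrak{so}_n$ at level $2$. If all components are of
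these kinds, the product must be a perfect square. This excludes
\begin{gather*}
B_2^{10}D_4,\quad B_3^4C_4^3,\quad B_3^6D_6,\quad A_7D_5^5,\quad D_5^3D_9,\\
D_7D_{13},\quad A_{11}D_7^3,\quad D_7^2E_6^3,\quad B_{16},\quad A_{32}.
\end{gather*}

In general, let $p\equiv1\pmod4$ be a prime not dividing $|D|$. Raising roots of
unity to the $p$th power sends the $i$th factor of $S_{00}$ to a number with sign
$$\varepsilon_p=\Bigl(\frac{|D_i|}{p}\Bigr)
\prod_{\alpha\in\Phi_i^+}(-1)^{\lfloor p(\rho,\alpha)/\kappa_i\rfloor}.$$
These signs are computed in Table \ref{Tsign}. Their product is $-1$ for
$B_3C_9$ with $p=17$. With $p=13$ it is $-1$ for $A_8$, $D_4F_4$, $D_7E_7$,
$A_1^2A_5C_5$ and $A_1^2G_2C_3C_5$; here $D_{7,2}$ contributes
$(\frac{56}{13})=1$.

\subsection{The counting test (C)}

\emph{The case $r=3/2$, $\Gamma=80$.} Both systems have exactly two components
$B_{2,2}$. For one of them, Lemma \ref{count}(c) with $s=1$ gives
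$n(\R{16})+4n(\R{14})=392$. The first space has $\gamma=50$, and its only
possible summand is $\R{224}$. The second has $\gamma=40$. Its possible summands
are $\R5\ot\R8$ and the simple current $\R{14}$, the latter at most once. But
$392=224x+160y+56z$ has no solution with $z\leq1$.

\medskip\noindent
\emph{The case $r=4$, $\Gamma=60$.} For $G_2^5X$, Lemma \ref{count}(b) gives
$n(\R7^3)=208$ with $\gamma=24$. The possible summands are $\R7^2$ and $\R{45}$,
and $208=49x+45y$ has no solution. For $G_2^2C_3^2X$ the same Lemma gives
$$n(\R7^2\ot\R6)+4n(\R7^2\ot\R{14})+5n(\R7^2\ot\R{14}')=208,$$
with $\gamma=51/2$, $18$, $27/2$. The possible summands are $\R6\ot\R6$ for
$C_3A_3$, $\R{14}$ for $C_3$, and $\R{10}$ for $D_5$, respectively. The only
solution of $208=36x+56y+50z$ is $(3,0,2)$, so $X=A_3^3D_5$. Then $S_{00}$ is a
rational multiple of $\sqrt{10}$ times the square of a totally real number,
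contrary to Lemma \ref{sign}.

\medskip\noindent
\emph{The case $r=6$, $\Gamma=56$.} By Lemma \ref{count}(a), some summand of $W$
is nontrivial on two given components $D_{4,1}$. The other components therefore
have a module with $\gamma=28$. But $A_5E_7$, $A_5C_5E_6$ and $A_5^4D_4$ have no
such module at the levels in question.

\subsection{Summary}

By Lemma \ref{enum}, Propositions \ref{r1}--\ref{r3} and the three tests, the
root system of $V$ is $A_{1,1}^{32}$, $A_{2,1}^{16}$, or one of the fifteen
survivors in Table \ref{Tlist}. This completes the proof of
Theorem \ref{main}.\hfill$\Box$

\appendix
\section{Tables}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{3.8cm}|>{\raggedright\arraybackslash}p{9.8cm}|}
\hline
 & complete for & modules, with $\gamma$ as subscript\\\hline
$A_1$& level $\leq2$ & $\R2_9$; $\R3_{24}$\\
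$A_2$& level $\leq3$ & $\R3_{32/3}$; $\R6_{80/3}$, $\R8_{24}$; $\R{10}_{48}$, $\R{15}_{128/3}$\\
$B_2$& level $\leq3$ & $\R4_{10}$, $\R5_{16}$; $\R{10}_{24}$, $\R{14}_{40}$, $\R{16}_{30}$;
 $\R{20}_{42}$, $\R{30}_{72}$, $\R{35}_{48}$, $\R{40}_{58}$\\
$G_2$& level $\leq4$ & $\R7_{12}$; $\R{14}_{24}$, $\R{27}_{28}$; $\R{64}_{42}$, $\R{77}_{48}$;
 $\R{77}'_{60}$, $\R{182}_{72}$, $\R{189}_{64}$\\
$A_3$& level $\leq2$, or level $\leq4$ and $\dim\leq61$ & $\R4_{45/4}$, $\R6_{15}$; $\R{10}_{27}$,
 $\R{15}_{24}$, $\R{20}_{117/4}$, $\R{20}'_{36}$; $\R{20}''_{189/4}$, $\R{36}_{165/4}$,
 $\R{45}_{48}$, $\R{50}_{63}$, $\R{60}_{213/4}$; $\R{35}_{72}$\\
$C_3$& level $\leq2$ or $\dim\leq61$ & $\R6_{21/2}$, $\R{14}_{18}$, $\R{14}'_{45/2}$; $\R{21}_{24}$,
 $\R{64}_{63/2}$, $\R{70}_{36}$, $\R{84}_{54}$, $\R{90}_{42}$, $\R{126}_{93/2}$; $\R{56}_{81/2}$\\
$D_4$& $\dim\leq392$ & $\R8_{14}$; $\R{28}_{24}$, $\R{35}_{32}$, $\R{56}_{30}$; $\R{112}_{54}$,
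 $\R{160}_{42}$, $\R{224}_{50}$, $\R{350}_{48}$; $\R{294}_{80}$, $\R{300}_{56}$\\
$F_4$& $\dim\leq392$ & $\R{26}_{16}$; $\R{52}_{24}$, $\R{273}_{32}$, $\R{324}_{104/3}$\\
$A_5$& $\dim\leq61$, or $\dim\leq348$ and $\gamma\in\ZZ$ & $\R6_{35/3}$, $\R{15}_{56/3}$,
 $\R{20}_{21}$; $\R{21}_{80/3}$, $\R{35}_{24}$, $\R{70}_{33}$, $\R{175}_{48}$, $\R{189}_{40}$;
 $\R{56}_{45}$, $\R{280}_{48}$\\
$B_5$& $\dim\leq61$ & $\R{11}_{40/3}$, $\R{32}_{55/3}$; $\R{55}_{24}$\\
$C_5$& $\dim\leq224$ & $\R{10}_{11}$, $\R{44}_{20}$, $\R{110}_{27}$, $\R{132}_{35}$, $\R{165}_{32}$;
 $\R{55}_{24}$; $\R{220}_{39}$\\
$D_5$& $\dim\leq224$ & $\R{10}_{27/2}$, $\R{16}_{135/8}$; $\R{45}_{24}$, $\R{54}_{30}$,
 $\R{120}_{63/2}$, $\R{126}_{75/2}$, $\R{144}_{255/8}$, $\R{210}_{36}$; $\R{210}'_{99/2}$\\
$A_7$& $\dim\leq224$, $4\gamma\in\ZZ$ & $\R{28}_{81/4}$, $\R{70}_{27}$; $\R{36}_{105/4}$, $\R{63}_{24}$\\
$E_6$& $\dim\leq224$ or $\gamma\leq28$ & $\R{27}_{52/3}$; $\R{78}_{24}$\\
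$E_7$& $\gamma\leq28$ & $\R{56}_{19}$; $\R{133}_{24}$\\\hline
\end{tabular}
\caption{Small nontrivial modules, up to diagram automorphisms. Semicolons
separate the levels $(\lambda,\theta)=1,2,\dots$. For $B_3,A_4,C_4,B_4,A_6$ in
dimension $\leq61$, and for $D_6$ in dimension $\leq224$, the denominator of
$\gamma$ is divisible by $5$ or $7$, except for the adjoint module, which has
$\gamma=24$.}\label{Tmod}
\end{table}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|l||c|l|}
\hline
$a$& dimensions &$a$& dimensions\\\hline
3& 8, 10, 28, 35, 52, 55, 78, 80, 91 &15& 136, 224, 248, 406, 496\\
4& 14, 15, 21, 45, 63, 78, 91, 105, 143, 153 &16& 153, 255, 465\\
5& 21, 24, 36, 66, 99, 136, 171 &17& 171, 288, 528\\
6& 28, 35, 55, 78, 91, 133, 143, 190 &18& 133, 190, 323, 595\\
7& 36, 48, 78, 120, 195, 253 &20& 231, 399\\
8& 45, 63, 105, 153, 255 &22& 276, 483\\
9& 52, 55, 80, 133, 136, 190 &30& 248, 496, 899\\
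10& 66, 99, 171, 231, 248 &31& 528, 960\\
11& 78, 120, 210, 276 &33& 595, 1088\\
12& 78, 91, 143, 253, 325 &62& 2016\\
14& 120, 195, 351, 435 &&\\\hline
\end{tabular}
\caption{Dimensions $\leq32(a+1)$ of simple Lie algebras with $a\mid h^\vee$.}
\label{Tdim}
\end{table}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|>{\raggedright\arraybackslash}p{10.3cm}|}
\hline
$r$& survivors & excluded\\\hline
$3/4$& $D_4^2$ & G: $A_2B_2^2D_4$, $A_2^2B_2^4$, $A_2^7$\\
$5/4$& $C_4^2$ & G: $A_4^3$\\
$3/2$& $B_2^8$ & G: $A_5^2B_2$, $A_2^3D_4^2$, $A_2^5B_2^4$, $A_2^{10}$;\quad
 S: $A_8$, $D_4F_4$;\newline C: $A_2B_2^2F_4$, $A_2^4B_2^2D_4$\\
$9/4$& $F_4^2$ &\\
$11/4$& & G: $A_{10}$\\
$7/2$& $B_4^4$ & G: $A_6^3$\\
$4$& & C: $G_2^5X$, $G_2^2C_3^2X$, where $X=A_3^6$, $A_3^3D_5$ or $D_5^2$\\
$5$& $A_4^8$ & G: $A_9B_3C_4^2$, $A_4C_4D_6^2$, $A_4B_3^8$, $A_4^3B_3^4C_4$,
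 $A_4^5C_4^2$, $A_4^2C_4^4$, $A_4^2B_3^2C_4D_6$, $A_4^3A_9B_3$;\quad
 S: $B_3C_9$, $B_3^4C_4^3$, $B_3^6D_6$\\
$6$& $D_4^8$ & G: $C_5D_7E_6$, $A_5^3D_4D_7$;\quad S: $D_7E_7$;\newline
 C: $A_5D_4^2E_7$, $A_5C_5D_4^2E_6$, $A_5^4D_4^3$\\
$15/2$& $B_8^2$ &\\
$8$& & S: $A_7D_5^5$, $D_5^3D_9$\\
$9$& $A_8^4$ & G: $A_8C_8F_4^2$, $A_8B_5E_7F_4$\\
$12$& & S: $D_7D_{13}$, $A_{11}D_7^3$, $D_7^2E_6^3$\\
$14$& $D_8^4$ &\\
$31/2$& & S: $B_{16}$\\
$17$& $A_{16}^2$ &\\
$30$& $D_{16}^2$, $D_{16}E_8^2$, $E_8^4$ &\\
$33$& & S: $A_{32}$\\
$62$& $D_{32}$ &\\\hline
\end{tabular}
\caption{Balanced root systems with $d\geq56$ and $r\neq1,2,3$; the levels are
$h^\vee/r$. Left over from Section \ref{SBig} are S: $A_1^2A_5C_5$,
$A_1^2G_2C_3C_5$ ($r=2$) and $B_2^{10}D_4$ ($r=3$).}\label{Tlist}
\end{table}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|c|}
\hline
 &$\kappa_i$& $|D_i|$ mod squares & values $(\rho,\alpha)$ of odd multiplicity
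 &$p$&$\varepsilon_p$\\\hline
$A_{8,6}$&15&1&$2,4,6,8$&13&$-$\\
$D_{4,4}$&10&1&$2,3,4,5$&13&$+$\\
$F_{4,6}$&15&1&$1,\frac32,2,3,\frac72,\frac92,\frac{11}2,6,7,8$&13&$-$\\
$E_{7,3}$&21&42&$1,6,7,10,11,14,15,16,17$&13&$-$\\
$A_{5,3}$&9&6&$1,3,5$&13&$-$\\
$C_{5,3}$&9&2&$\frac32,2,3,\frac92,5$&13&$+$\\
$C_{3,2}$&6&3&$\frac32,\frac52,3$&13&$+$\\
$G_{2,2}$&6&3&$\frac13,1,\frac43,\frac53,2,3$&13&$-$\\
$C_{9,2}$&12&6&$\frac32,2,\frac72,4,5,\frac{13}2,7,\frac{17}2,9$&17&$-$\\\hline
\end{tabular}
\caption{Data for the sign test.}\label{Tsign}
\end{table}

\end{document}
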